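\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\es}{\mathbf e_s}
\newcommand{\dC}{\mathsf C}
\newcommand{\tr}{\mathsf t}
\newcommand{\bS}{\mathbf S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\bf\large Uniform accuracy and unconditional stability of semi-Lagrangian DIRK methods\\ of arbitrary order for stiff hyperbolic relaxation systems and the BGK model}
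\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
We determine the order conditions, of every order, for semi-Lagrangian (SL) schemes based on stiffly accurate diagonally implicit Runge--Kutta (DIRK) methods. Ding, Qiu and Shu found a sufficient condition for third order in the fluid limit. We show that the limiting scheme has order $p$ if and only if an associated explicit Runge--Kutta method has classical order $p$. We also give necessary and sufficient conditions for each ratio of the Knudsen number to the time step. For every $p$ we construct an L-stable DIRK method that satisfies all these conditions and is unconditionally stable. For $p=3$ four stages suffice, and this is minimal. For smooth solutions of the nonlinear BGK model, in any dimension, these schemes converge with order $p$ uniformly in the Knudsen number. For linear models they remain stable at every CFL number after discontinuous Galerkin discretization.

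\section{Introduction}

The BGK model \cite{BGK} and hyperbolic relaxation systems \cite{JX} couple free transport with relaxation to a local equilibrium on a time scale $\ep$. As $\ep\to0$, the conserved moments solve a system of conservation laws. A scheme that stays consistent in this limit is asymptotic preserving \cite{Jin}, and it is asymptotically accurate (AA) if it keeps its order there. In applications $\ep$ may be comparable to the time step $h$. One therefore wants uniform accuracy, that is, an error bound $Ch^p$ with $C$ independent of $\ep$.

SL schemes integrate the relaxation term along characteristics, with the aim of removing the CFL restriction \cite{GRS,BCRY,DQS2}. Their accuracy with DIRK integrators was analyzed by Ding, Qiu and Shu \cite{DQS}. They proved that classical orders one and two persist in the fluid limit. Their main theorem states that order three persists if one more condition, $G_s=1/6$, holds. Higher orders and intermediate values of $\ep$ were not treated. Fully discrete stability was left open, and instabilities were reported for CFL numbers above one.

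This paper addresses these three questions.
\begin{itemize}
\item For each $p$ and each ratio $z=\ep/h\ge0$ we give algebraic conditions $O_p(z)$ that are necessary and sufficient for order $p$ (Theorem~\ref{thm:local}). At $z=0$ they are the classical order conditions of an explicit method (Theorem~\ref{thm:fluid}). The theorem of \cite{DQS} is the sufficiency part for $p=3$, $z=0$. The method recommended there violates $O_3(z)$ for every $z>0$.
\item For every $p$ there is an L-stable, unconditionally energy stable DIRK method that satisfies $O_p(z)$ for all $z$ (Theorem~\ref{thm:all}). For $p=3$ we give one with four stages (Theorem~\ref{thm:four}).
\item For such stable methods and $p\ge2$, the conditions are equivalent to convergence of order $p$ uniformly in $\ep$, over a class of nonlinear models that includes the BGK model (Theorem~\ref{thm:main}).
\end{itemize}

Earlier convergence proofs for SL schemes for BGK-type models, such as \cite{RSY,BCRY2}, concern fixed $\ep$. For Eulerian implicit-explicit Runge--Kutta schemes, uniform accuracy up to order three was proved for linear relaxation systems, under a step size restriction, by Hu and Shu \cite{HS} and by Ma and Huang \cite{MH}. Our four-stage energy identity is a multiplier argument of the kind used in \cite{HS}. In the frame moving with the characteristics, the fluid limit is a differential-algebraic equation of index two, and $G_s=1/6$ turns out to be one of the third order conditions of Hairer, Lubich and Roche \cite{HLR}. We expand the local error in stage defects, as in Albrecht \cite{Al}, in the theory of weak stage order \cite{KSSZ}, and in the semilinear theory of \cite{RSBS}. The construction for arbitrary order uses algebraic stability \cite{BB}, the realization idea of Hairer and T\"urke \cite{HT}, diagonally implicit iteration \cite{HSC}, and a correction modeled on the Newton--Schulz iteration.

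Section~\ref{sec:models} describes the models. Section~\ref{sec:order} derives the order conditions, and Section~\ref{sec:stab} constructs the stable methods. The uniform error estimate is proved in Section~\ref{sec:conv}, and Section~\ref{sec:concl} concludes. An auxiliary fully implicit method is constructed in the Appendix.

\section{Stiff hyperbolic relaxation systems and BGK model}\label{sec:models}

Let $x$ lie in the torus $\mathbb T^d$. Let the velocity set $V$ be $\R^d$ with Lebesgue measure, or a finite subset with counting measure. For a possibly vector-valued $f(t,x,v)$ we consider
\begin{equation}\label{model}
\ep Df=M(U)-f,\qquad \Phi Df=0,\qquad D=\partial_t+v\cdot\nabla_x,\qquad U=\Phi f=\int_V\phi(v)f\,dv .
\end{equation}
Here $\phi$ is a matrix of polynomials. For $\ep>0$ the second equation follows from the first. For $\ep=0$ it is the fluid equation. We assume that the equilibrium has the following structure.

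\medskip
\noindent{\bf (H)} $M(U,v)$ is smooth for $U$ in an open set $\mathcal O$, and $\Phi M(U)=U$. There are square matrices $\omega(U,v)$ and $\Sigma(U)$, smooth in $U$, with $\Sigma$ invertible and
\[
\partial_UM=\omega\omega^T\phi^T\Sigma^T\Sigma .
\]
The functions $M,\omega$ and their $U$-derivatives decay faster than any power of $|v|$, locally uniformly in $U$.
\medskip

There are two main examples.
\begin{itemize}
\item \emph{The BGK model.} Here $\phi=(1,v,|v|^2/2)^T$, and $M=\rho(2\pi T)^{-d/2}e^{-|v-u|^2/2T}$ with $\rho,T>0$. Since $\log M$ is a linear combination of the entries of $\phi$, we have $\partial_UM=M\phi^T(\int\phi\phi^TM\,dv)^{-1}$. So (H) holds with $\omega=\sqrt M$ and $\Sigma=(\int\phi\phi^TM\,dv)^{-1/2}$.
\item \emph{Jin--Xin systems.} Here $V=\{\pm a\}$, $\phi=I$ and $M_\pm=\frac12(u\pm F(u)/a)$. With $u=f_++f_-$ and $w=a(f_+-f_-)$, the model reads
\begin{equation}\label{JX}
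u_t+w_x=0,\qquad \ep(w_t+a^2u_x)=F(u)-w .
\end{equation}
Suppose $F'=\Sigma^{-1}\Lambda\Sigma$, with $\Sigma$ smooth and $\Lambda$ diagonal with entries in $(-a,a)$. Then (H) holds with $\omega_\pm=\Sigma^{-1}(\frac12(I\pm\Lambda/a))^{1/2}$. This covers the linear two-velocity model of \cite{DQS}.
\end{itemize}

Write $\langle v\rangle=1+|v|$. A \emph{regular family} is a family $(f^\ep)_{0\le\ep\le\ep_0}$, with $0<\ep_0\le1$, of solutions of \eqref{model} on an open time interval containing $[0,t_*]$, with two properties. The moments stay in a compact subset of $\mathcal O$, and every $\langle v\rangle^N\partial_{t,x}^\alpha f^\ep$ is bounded uniformly in $\ep$. This excludes shocks and initial layers. We drop the superscript $\ep$. Constants $C,c>0$ may depend on the model, the family and the method, but not on $\ep$ or $h\le 1$.

\section{Order conditions for DIRK methods}\label{sec:order}

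\subsection{The SL scheme}

A \emph{tableau} will always mean a stiffly accurate DIRK method. Thus $A\in\R^{s\times s}$ is lower triangular with $a_{kk}>0$, the nodes are $c=A\one$, and $c_s=1$, $b^T=\es^TA$. Products and powers of vectors are taken componentwise. Put
\begin{gather*}
z=\ep/h,\qquad\theta=\frac1{1+z},\qquad \dC=\operatorname{diag}(c),\qquad \Omega=(A+zI)^{-1},\\
\tilde A=(\dC A-A\dC)\Omega=\dC-(A+zI)\dC\Omega,\qquad \tau_m=c^m-mAc^{m-1}.
\end{gather*}
Uniformly in $z\ge0$ we have $\Omega=O(\theta)$ and $\Omega_{kk}\ge c\theta$. The matrix $\tilde A$ is bounded and strictly lower triangular.

Let $S_tf=f(x-vt,v)$. The SL scheme is
\begin{equation}\label{scheme}
F_k=S_{c_kh}f^n+\sum_{j\le k}a_{kj}S_{(c_k-c_j)h}K_j,\qquad zK_k=M(U_k)-F_k,\qquad \Phi K_k=0,
\end{equation}
with $U_k=\Phi F_k$ and $f^{n+1}=F_s$. The stages can be computed explicitly: if $F_k=B_k+a_{kk}K_k$, then
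\[
K_k=(M(\Phi B_k)-B_k)/(a_{kk}+z).
\]
For $z>0$ this is the ``f scheme'' of \cite{DQS}, and for $z=0$ it is their limiting ``U scheme''. The \emph{local error} $\ell$ is $F_s-f(t+h)$ when the step starts from $f(t)$.

\subsection{The order conditions}

Let $\tr=[\tr_1,\dots,\tr_r]$, $r\ge0$, be the rooted tree obtained by joining $\tr_1,\dots,\tr_r$ to a new root. Let $\bullet$ be the tree with one vertex. Define a polynomial $y_\tr(t)$ and vectors $K_\tr,Y_\tr\in\R^s$ recursively by
\begin{equation}\label{trees}
\begin{gathered}
zy_\tr''+y_\tr'=\prod_iy_{\tr_i},\qquad y_\tr(0)=0,\\
K_\tr=\Omega\Big(\prod_iY_{\tr_i}-y_\tr'(0)\one\Big),\qquad Y_\tr=y_\tr'(0)c+(\dC A-A\dC)K_\tr .
\end{gathered}
\end{equation}
The differential equation has exactly one polynomial solution. In particular $y_\bullet=t$, $K_\bullet=0$ and $Y_\bullet=c$.

\begin{defn}
A tableau satisfies $O_p(z)$ if, for all trees $\tr$ with at most $p$ vertices,
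\begin{equation}\label{Op}
\es^TY_\tr=y_\tr(1),\qquad y_\tr'(0)+b^TK_\tr=y_\tr'(1).
\end{equation}
\end{defn}

Both sides are rational in $z$. So requiring $O_p(z)$ for all $z$ gives finitely many polynomial equations for the tableau.

\begin{theorem}\label{thm:local}
Fix $p\ge1$ and $z\ge0$, and let $h\to0$ with $\ep=zh$. The local error satisfies $\Phi\ell=O(h^{p+1})$ and $\ell=O(h^p)$, for every model with (H) and every regular family, if and only if $O_p(z)$ holds.
\end{theorem}

The proof is given in Sections~\ref{sec:suff} and \ref{sec:nec}. The weaker bound on $\ell$ is the right one, because errors with vanishing moments are damped. We first record the consequence for the fluid limit.

\begin{theorem}\label{thm:fluid}
Consider the explicit Runge--Kutta method with stages $0,\dots,s$, whose output is stage $s$ and whose coefficients are
\[
\tilde a_{kj}=(\dC-A\dC A^{-1})_{kj}\quad(j\ge1),\qquad \tilde a_{k0}=c_k-\sum_{j\ge1}\tilde a_{kj}.
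\]
The U scheme has order $p$ for every model with (H) if and only if this method has classical order $p$.
\end{theorem}

\begin{proof}
Let $z=0$. Then $F_s=M(U_s)$, so the two bounds in Theorem~\ref{thm:local} reduce to $\Phi\ell=O(h^{p+1})$. For $\tr\ne\bullet$ we have $y_\tr'(0)=0$ and $Y_\tr=\tilde A\prod Y_{\tr_i}$. Hence the $Y_\tr$ are the elementary weights of stages $1,\dots,s$ of the explicit method, and $y_\tr(1)$ is the reciprocal of the density of $\tr$. The first equation in \eqref{Op} is therefore Butcher's order condition \cite[Section II.2]{HNW}. The second follows from the first, since $b^TK_\tr=\es^T\prod Y_{\tr_i}=\prod y_{\tr_i}(1)=y_\tr'(1)$.
\end{proof}

The explicit method uses $s$ function evaluations, so every order barrier for explicit methods applies to AA schemes. For example, order five needs $s\ge6$.

\subsection{Sufficiency}\label{sec:suff}

Let $\mathcal F_n$ be the span of the forests with at most $n$ vertices, including the empty forest. Extend $y$ and $Y$ multiplicatively to forests and linearly to $\mathcal F_n$. Extend the grafting $g\mapsto[g]$ and the map $K$ linearly, so that \eqref{trees} holds for $[g]$, with the products replaced by $y_g$ and $Y_g$. Set
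\[
\cV_n=\{Y_g:\ g\in\mathcal F_n,\ y_g=0\}\subset\R^s .
\]

\begin{lemma}\label{lem:V}
The spaces $\cV_n$ increase with $n$, $\cV_0=\{0\}$, and
\[
\dC\cV_n\subset\cV_{n+1},\qquad\tilde A\cV_n\subset\cV_{n+1},\qquad \cV_m\cV_n\subset\cV_{m+n},\qquad\tau_m\in\cV_m .
\]
If $O_p(z)$ holds, then $\es^T\cV_p=0$ and $b^T\Omega\cV_{p-1}=0$.
\end{lemma}

\begin{proof}
The statements on $\dC$ and on products hold because $y$ and $Y$ are multiplicative. If $y_g=0$, then $y_{[g]}=0$, $K_{[g]}=\Omega Y_g$ and $Y_{[g]}=\tilde AY_g$. This gives the statement on $\tilde A$ and, with \eqref{Op}, the last assertion.

We have $\tau_1=0$. For $m\ge1$ let $g=[\bullet^m+zm\,\bullet^{m-1}]$. Then $y_g=t^{m+1}/(m+1)$ and $K_g=mc^{m-1}+\Omega\tau_m$. Hence $\cV_{m+1}$ contains
\[
Y_g-\frac{c^{m+1}}{m+1}=\frac m{m+1}\tau_{m+1}-(\dC-\tilde A)\tau_m ,
\]
and $\tau_{m+1}\in\cV_{m+1}$ by induction.
\end{proof}

\begin{prop}\label{prop:local}
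Consider a regular family, and a step that starts from $f(t)$ with $h$ small. Then $U_k=U(t+c_kh)+O(h)$. If $O_p(\ep/h)$ holds, then
\begin{equation}\label{locerr}
\Phi\ell=O(h^{p+1}),\qquad \ell=O(\theta h^p).
\end{equation}
The bounds are uniform in $t$, $\ep$ and $z$. They hold for all $x$-derivatives and with all weights $\langle v\rangle^N$.
\end{prop}

\begin{proof}
Let $\bS=\operatorname{diag}(S_{c_kh})$ and $g(r)=S_{-r}f(t+r)$. The stage defect
\[
\delta=g(ch)-\one g(0)-hAg'(ch)
\]
has the Taylor series $\sum_mh^m\tau_mD^mf(t)/m!$. Put
\[
\eta_k=U_k-U(t+c_kh),\quad \mu_k=M(U(t+c_kh)+\eta_k)-M(U(t+c_kh)),\quad \kappa_k=K_k-hDf(t+c_kh).
\]
Subtract the equations for $f$ from \eqref{scheme}. The stage errors are $\bS(A\bS^{-1}\kappa-\delta)=\mu-z\kappa$. Therefore
\begin{equation}\label{kappa}
\kappa=\bS\Omega(\bS^{-1}\mu+\delta),\qquad \ell=S_h\big(b^T\Omega(\bS^{-1}\mu+\delta)-\delta_s\big).
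\end{equation}
Multiply $\Phi\kappa=0$ by $A+zI$, and use $\Phi\mu=\eta$. With $\tilde\bS=(A+zI)\bS\Omega$ we get
\begin{equation}\label{eta}
\eta=\Phi\big[(I-\tilde\bS\bS^{-1})\mu-\tilde\bS\delta\big].
\end{equation}
The matrix $I-\tilde\bS\bS^{-1}$ is strictly lower triangular. Its entries are combinations of shifts, with coefficients bounded uniformly in $z$.

Now fix $f$ and $z$, and regard $h$ in \eqref{eta} as an independent variable. The equation determines $\eta_1,\dots,\eta_s$ successively. They are smooth functions of $h$, with derivatives bounded uniformly in $z$ and over the family.

Call a stage vector \emph{graded} if, for each $n$, its Taylor coefficient of $h^n$ takes values in $\cV_n$. By Lemma~\ref{lem:V}, $\delta$ is graded. The Taylor series of $\bS$ and $\tilde\bS$ are $\exp(-h\dC\,v\cdot\nabla_x)$ and $\exp(-h(\dC-\tilde A)\,v\cdot\nabla_x)$. So $\bS^{\pm1}$, $\tilde\bS$ and $\Phi$ preserve gradedness. Every term in the Taylor series of $\mu$ in powers of $ch$ and $\eta$ contains a factor $\eta$. Hence, if $\eta$ is graded up to order $n$, so is $\mu$. Since $I-\tilde\bS\bS^{-1}$ vanishes at $h=0$, \eqref{eta} shows that $\eta$ is then graded up to order $n+1$. Starting from $\eta|_{h=0}=0$, we conclude that $\eta$ and $\mu$ are graded.

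Under $O_p(z)$, Lemma~\ref{lem:V} now shows that $\Phi\ell=\eta_s$ and $\delta_s$ are $O(h^{p+1})$. It also shows that $b^T\Omega$ annihilates the Taylor coefficients of $\bS^{-1}\mu+\delta$ of order below $p$. As $\Omega=O(\theta)$ and $h\le2\theta$, \eqref{kappa} gives $\ell=O(\theta h^p)$.
\end{proof}

\subsection{Necessity}\label{sec:nec}

Fix a tree $\tr$ with $q\le p$ vertices, labeled $i=1,\dots,q$. Let $\tr_i$ now denote the subtree rooted at $i$, and $n_i$ its number of vertices. Write $j\to i$ if $j$ is a child of $i$. Consider \eqref{JX} for $u=(u_0,\dots,u_q)$ with
\begin{equation}\label{test}
F_0=\lambda_0u_0,\quad F_i=\lambda_iu_i+u_0\prod_{j\to i}u_j,\qquad u_0|_{t=0}=\sin x,\quad u_i|_{t=0}=0 .
\end{equation}
Call the parameters \emph{admissible} if the $\lambda_i$ are distinct and $|\lambda_i|<a\le1$. Then $F'$ is triangular with distinct constant eigenvalues, so (H) holds. The system and the scheme preserve the finite dimensional space in which $u_i,w_i$ are trigonometric polynomials of degree at most $n_i$, where $n_0=1$. On this space, in the variables $(u,w)$, the scheme is analytic in $(h,a,\lambda)$, including at $a=0$.

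\emph{A regular family.} We solve for $i=0$ first, and then from the leaves to the root. Consider the Fourier mode $e^{\mathrm i\nu x}$ of $(u_i,w_i)$. Let $\hat g$ be the corresponding coefficient of $F_i-\lambda_iu_i$, which is already known. Let $\beta$ be the root of $\beta=\lambda_i+\mathrm i\nu\ep(\beta^2-a^2)$ that is analytic at $\ep=0$. With $\hat w=\beta\hat u+r$, the equations become
\[
r+\ep(\partial_t-\mathrm i\nu\beta)r=\hat g,\qquad \partial_t\hat u=-\mathrm i\nu(\beta\hat u+r).
\]
Take $r=\sum_m(-\ep)^m(\partial_t-\mathrm i\nu\beta)^m\hat g$. If $\hat g$ is entire in $t$ and of exponential type, uniformly in the parameters, this series converges for small $|\ep|$, and $r,\hat u$ have the same property. We obtain solutions that are analytic in $(t,\ep,a,\lambda)$ for $|\ep|\le\ep_0$ and $|a|,|\lambda_i|\le1$. For admissible parameters they form a regular family.

\begin{lemma}\label{lem:test}
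Let $a=0$, $\lambda=0$ and $\ep=zh$. There is a nonconstant trigonometric polynomial $\psi$ such that the local errors of the root components of $u$ and $w$, in the step from $t=0$, are
\[
-\psi'h^q\big(\es^TY_\tr-y_\tr(1)\big)\qquad\text{and}\qquad \psi h^{q-1}\big(y_\tr'(0)+b^TK_\tr-y_\tr'(1)\big).
\]
\end{lemma}

\begin{proof}
Put $\psi_i=\sin x\prod_{j\to i}(-\psi_j')$, which has exact degree $n_i$. The solution constructed above is polynomial in $t$. It is given by $u_0=\sin x$, $w_0=0$ and
\[
u_i=-\psi_i'h^{n_i}y_{\tr_i}(t/h),\qquad w_i=\psi_ih^{n_i-1}y_{\tr_i}'(t/h).
\]
Here $S_t(u,w)=(u-tw_x,w)$, and $K_k=(0,\hat K_k)$. So \eqref{scheme} reads
\[
(A+zI)\hat K=F(U)-\one w(0),\qquad U=\one u(0)-hc\,w_x(0)-h(\dC A-A\dC)\hat K_x .
\]
By \eqref{trees} and induction from the leaves, the $i$-th components of $\hat K$ and $U$ are $\psi_ih^{n_i-1}K_{\tr_i}$ and $-\psi_i'h^{n_i}Y_{\tr_i}$. The new value of $w$ is $w(0)+b^T\hat K$.
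\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Sufficiency is Proposition~\ref{prop:local}. For necessity, assume the local bounds for all admissible parameters in \eqref{test}. Then, at $t=0$, the Taylor coefficients in $h$ of the local error vanish up to order $p$ for $u$, and up to order $p-1$ for $w$. These coefficients are continuous in $(a,\lambda)$, and $(0,0)$ is a limit of admissible parameters. Lemma~\ref{lem:test} gives \eqref{Op}.
\end{proof}

\subsection{Second and third order}

Write $\tau=\tau_2$. Since $\es^T(\dC A-A\dC)=b^T(I-\dC)$, the conditions \eqref{Op} are equivalent to
\[
b^T\dC^lK_\tr=\int_0^1t^ly_\tr''\,dt,\qquad l=0,1 .
\]
For $[\bullet]$ we find $y''=1$ and $K=\one$. So $O_2(z)$ is the classical condition $b^Tc=1/2$, for every $z$. For $[\bullet,\bullet]$ and $[[\bullet]]$ we find $y''=2t-2z$ and $y''=t-2z$ respectively, and in both cases $K=y''(c)+\Omega\tau$. Thus $O_3(z)$ is
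\begin{equation}\label{O3}
b^Tc=\tfrac12,\qquad b^Tc^2=\tfrac13,\qquad b^T\Omega\tau=0,\qquad b^T\dC\Omega\tau=0 .
\end{equation}

\begin{rem}
At $z=0$ the third equation follows from the first, and the fourth becomes $b^T\dC A^{-1}c^2=2/3$. The Shu--Osher coefficients of \cite{DQS} are $b_{kj}=-a_{kk}(A^{-1})_{kj}$. Their recursion for $G_k$ therefore reads $2G=(\dC-A\dC A^{-1})c^2$, and the fourth equation is $G_s=1/6$. For the method they recommend \cite[Table B10]{DQS}, forward substitution gives
\[
b^T(I-\dC)\Omega\tau=-\frac{7z}{1152\,(z+1/4)^3}.
\]
So that method satisfies $O_3(z)$ only at $z=0$.
\end{rem}

\section{Stability analysis for DIRK methods}\label{sec:stab}

\subsection{Energy stability}

In the frame moving with the characteristics, a symmetric relaxation operator becomes a time dependent self-adjoint operator. This suggests the following notion. The step size is normalized to one, since it can be absorbed in the operator.

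\begin{defn}\label{def:stab}
Let $L(t)$ be bounded, self-adjoint, nonpositive operators on a real Hilbert space, with arbitrary dependence on $t$. Put $|y|_t^2=-\ip{L(t)y}y$. A tableau is \emph{energy stable} if there is $\gamma\ge0$ such that, for every such family, one step for $y'=L(t)y$ satisfies
\[
\|y^1\|^2+\gamma|y^1|_1^2\le\|y^0\|^2+\gamma|y^0|_0^2 .
\]
\end{defn}

Write the stages as $Y_k=y^0+\sum_ja_{kj}K_j$, with $K_k=L(c_k)Y_k$. Since $\|L(I-a_{kk}L)^{-1}\|\le1/a_{kk}$, all $K_k$ and $Y_k$ are bounded by a multiple of $\|y^0\|$. Also $|y^1|_1^2=-\ip{K_s}{Y_s}$. So there is $C_0\ge1$, depending only on the energy stable tableau, such that
\begin{equation}\label{power}
\|y^n\|^2+\gamma|y^n|_n^2\le C_0^2\|y^0\|^2\qquad(n\ge1).
\end{equation}

\begin{prop}[Fully discrete stability]\label{prop:DG}
On a real Hilbert space, let $S_t$ be an orthogonal group, $\mathcal Q\le0$ a bounded self-adjoint operator, and $\mathbb P$ an orthogonal projection. For an energy stable tableau, the scheme
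\[
F_k=\mathbb PS_{c_kh}f^n+\frac h\ep\sum_{j\le k}a_{kj}\,\mathbb PS_{(c_k-c_j)h}\mathbb P\mathcal QF_j,\qquad f^{n+1}=F_s,
\]
satisfies $\|f^n\|\le C_0\|f^0\|$ for all $n$ and all $h,\ep>0$.
\end{prop}

\begin{proof}
Let $L=(h/\ep)\mathbb P\mathcal Q\mathbb P$ and $\hat F_k=S_{c_kh}f^n+\sum_ja_{kj}S_{(c_k-c_j)h}LF_j$. Then $F_k=\mathbb P\hat F_k$ and $LF_j=L\hat F_j$. Hence the $S_{-c_kh}\hat F_k$ are the Runge--Kutta stages for $L(t)=S_{-th}LS_{th}$. The energy $\|f\|^2-\gamma\ip{Lf}f$ therefore does not increase from $f^n$ to $\hat F_s$, and $\mathbb P$ does not increase it either. In the first step use \eqref{power}.
\end{proof}

Take the linear two-velocity model with its symmetrizing inner product, and let $\mathbb P$ be the projection onto piecewise polynomials. This gives the SL discontinuous Galerkin scheme in the Butcher form of \cite[Appendix C]{DQS}. It is thus stable on every mesh, for every polynomial degree and every CFL number.

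All tableaus listed in \cite{DQS} have distinct nonzero nodes. The next result, an adaptation of an argument in \cite{BB}, shows why ours do not.

\begin{prop}
A tableau with distinct nonzero nodes and $b^Tc=1/2$ is not energy stable.
\end{prop}

\begin{proof}
Let $W_{ij}=b_ia_{ij}+b_ja_{ji}-b_ib_j$. Then $\one^TW\one=0$ but $(W\one)_s=a_{ss}^2\neq0$. So $k^TWk<0$ for some vector $k$. In $\R^2$ take $y^0=(1,0)$, $K_j=(\alpha_j,\delta k_j)$ and $Y=\one y^0+AK$. For small $\delta>0$, the implicit function theorem gives $\alpha=O(\delta^2)$ with $\ip{K_j}{Y_j}=-\delta^3$ for all $j$. Set $L(0)=0$ and $L(c_j)=-\delta^{-3}K_jK_j^T$, so that $K_j=L(c_j)Y_j$. Then
\[
\|y^1\|^2-\|y^0\|^2=2\sum_jb_j\ip{K_j}{Y_j}-\sum_{i,j}W_{ij}\ip{K_i}{K_j}=-\delta^2k^TWk+O(\delta^3)>0.\qedhere
\]
\end{proof}

\subsection{A four-stage method of uniform order three}

\begin{theorem}\label{thm:four}
The tableau
\begin{equation}\label{four}
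\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
1&1\\
0&-\frac12&\frac12\\
\frac13&-\frac16&-\frac16&\frac23\\
1&0&0&\frac34&\frac14\\ \hline
&0&0&\frac34&\frac14
\end{array}
\end{equation}
has classical order three, is L-stable and energy stable, and satisfies $O_3(z)$ for all $z\ge0$. No tableau with fewer stages satisfies $O_3(z)$ for all $z\ge0$.
\end{theorem}

\begin{proof}
We have $b^Tc=1/2$, $b^Tc^2=1/3$, $\tau=(-1,1,0,0)^T$ and $A\tau=\tau$. Thus $\Omega\tau=\theta\tau$ and $b^T\tau=b^T\dC\tau=0$. This gives \eqref{O3} and classical order three. The stability function is $P/Q$ with
\[
P=1-\tfrac5{12}\zeta-\tfrac7{24}\zeta^2,\qquad Q=(1-\tfrac12\zeta)(1-\tfrac23\zeta)(1-\tfrac14\zeta).
\]
Since $|Q(\mathrm iy)|^2-|P(\mathrm iy)|^2=\frac5{72}y^4+\frac1{144}y^6$, the method is L-stable.

Substituting $Y=\one y^0+AK$ and expanding, one checks the identity
\begin{align*}
\|Y_4\|^2-\|y^0\|^2={}&\tfrac12\ip{K_1}{Y_1-Y_4}+\tfrac12\ip{K_2}{Y_2-y^0}+\tfrac32\ip{K_3}{Y_3}+\tfrac12\ip{K_4}{Y_4}\\
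&-\tfrac18\|K_1-K_2\|^2-\tfrac5{16}\|K_1-K_3\|^2-\tfrac1{16}\|K_1-K_4\|^2-\tfrac18\|K_2-K_3\|^2 .
\end{align*}
Because $c_1=c_4=1$ and $L(1)$ is self-adjoint,
\[
\ip{K_1}{Y_1-Y_4}=\tfrac14|Y_4|_1^2-|Y_1-\tfrac12Y_4|_1^2\le\tfrac14|Y_4|_1^2 .
\]
In the same way $c_2=0$ gives $\ip{K_2}{Y_2-y^0}\le\frac14|y^0|_0^2$. Hence
\[
\|y^1\|^2+\tfrac38|y^1|_1^2\le\|y^0\|^2+\tfrac18|y^0|_0^2 ,
\]
and the method is energy stable with $\gamma=1/8$.

Finally, suppose \eqref{O3} holds for all $z>0$ with $s\le3$. Put $k=\Omega\tau$, so that $k_1=-a_{11}^2/(a_{11}+z)\ne0$. We have $b^T(\one-c)=1/2$ and $b^T(I-\dC)k=0$, which rules out $s\le2$. Let $s=3$. From $b^Tk+zk_3=\tau_3=0$ we get $k_3=0$. Thus $b_1k_1+b_2k_2=0$ and $b_1(c_1-c_2)=0$.

If $c_1=c_2$, then $k_2=k_1$, so $b_1+b_2=0$. This contradicts $b^T(\one-c)=1/2$. If $b_1=0$, then $b_2\ne0$ and $k_2=0$, so the second entry of $\tau$ equals $a_{21}k_1$ for all $z$. This forces both that entry and $a_{21}$ to vanish. But for $a_{21}=0$ that entry is $-a_{22}^2\neq0$.
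\end{proof}

\subsection{Methods of arbitrary order}

\begin{theorem}\label{thm:all}
For every $p\ge1$ there is an L-stable tableau of classical order at least $p$, with all $a_{kk}=1$ and all $c_k\in(0,1]$, that satisfies $O_p(z)$ for all $z\ge0$ and is energy stable with $\gamma=0$.
\end{theorem}

We approximate a fully implicit method by finitely many diagonally implicit sweeps. We then remove the resulting energy defect by a correction that is negligible on smooth solutions. The starting point is the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:base}
For every $p\ge1$ there is an L-stable Runge--Kutta method $(\hat A,\hat b,\hat c)$, with some number $m$ of stages, such that:
\begin{itemize}
\item[(a)] $\hat b_j>0$, $\hat c_j\in(0,1]$, $\hat c_m=1$, and $\hat b^T$ is the last row of $\hat A$;
\item[(b)] $\hat A\hat c^{k-1}=\hat c^k/k$ for $1\le k\le p$;
\item[(c)] $2\sum_j\hat b_jx_j(\hat Ax)_j\ge(\hat b^Tx)^2$ for all $x\in\R^m$;
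\item[(d)] $\mathsf N=\hat A-I$ satisfies $\mathsf N^m=0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Step 1: the sweeps.} For an equation $y'=Q(t,y)$, let $\cK_j(B)$ be the solution $K$ of $K=hQ(\hat c_jh,B+K)$. Suppose $B-y^0$ is a combination of earlier increments $K$ whose coefficients sum to $\hat c_j-1$. Then evaluating $\cK_j(B)$ is a DIRK stage with diagonal entry $1$ and node $\hat c_j$. With $n=m(p+2)+1$, define
\begin{equation}\label{sweep}
\begin{gathered}
K^0_1=\dots=K^0_m=K^0=\cK_m(y^0),\qquad K_j^{i+1}=\cK_j\big(y^0+(\mathsf NK^i)_j\big)\quad(0\le i<n),\\
y^1=y^0+(\mathsf NK^{n-1})_m+K_m^n .
\end{gathered}
\end{equation}
Since $\mathsf N\one=\hat c-\one$, this is a tableau.

\emph{Step 2: the energy defect.} For the problem in Definition~\ref{def:stab}, $\cK_j$ is the self-adjoint contraction $\Lambda_j=(I-L(\hat c_j))^{-1}-I$. Each quantity in \eqref{sweep} is then a noncommutative polynomial in $\Lambda_1,\dots,\Lambda_m$ applied to $y^0$, and we identify it with that polynomial. We work in the free real algebra on the $\Lambda_j$, with the involution $*$ that fixes each $\Lambda_j$. Inequalities are meant for all families $L$.

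Let $\cJ$ be the two-sided ideal generated by the differences $\Lambda_j-\Lambda_m$. Let $\cB$ be the left ideal generated by the elements
\[
K_j^1-K^0=\Lambda_j+(\hat c_j-1)\Lambda_j\Lambda_m-\Lambda_m .
\]
With $\mathbf\Lambda=\operatorname{diag}(\Lambda_j)$ we have $K^{i+1}-K^i=(\mathbf\Lambda\mathsf N)^i(K^1-K^0)$. By (d), the entries of $(\mathbf\Lambda\mathsf N)^m$ lie in $\cJ$. Hence the entries of $r=\mathsf N(K^n-K^{n-1})$ lie in $\cJ^{p+2}\cB$.

Write $K=K^n$. The last stage values are $Y=\one+\hat AK-r$, and the amplification operator is $G=Y_m$. Put $d_j=(1+\Lambda_j)K_j$. By (a) and (c),
\[
\|(G+r_m)y^0\|^2\le\|y^0\|^2+2\sum_j\hat b_j\ip{K_jy^0}{(Y_j+r_j)y^0}.
\]
Moreover $\ip{K_jy^0}{Y_jy^0}\le-\|d_jy^0\|^2$, because $K_j=L(\hat c_j)Y_j$ and $x^2/(1+x)^2\le x$ for $x\ge0$. Therefore
\begin{equation}\label{defect}
G^*G\le1-2\sum_j\hat b_jd_j^*d_j+H_0+H_0^*,\qquad H_0=\sum_j\hat b_jK_j^*r_j-G^*r_m\in\cJ^{p+2}\cB .
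\end{equation}

Let $\cD$ be the left ideal generated by the $d_j$. We claim that $\cJ^2\subset\cB+\cD$. Modulo $\cB+\cD$ we have $K_j\equiv\Lambda_m$, so $d_j\equiv0$ gives $\Lambda_j\Lambda_m\equiv-\Lambda_m$. The generators of $\cB$ then give $\Lambda_j\equiv\hat c_j\Lambda_m$. So the quotient left module is spanned by the classes of $1$ and $\Lambda_m$. The ideal $\cJ$ maps this module into the span of $\Lambda_m$, and annihilates that span. This proves the claim.

As $\cJ^*=\cJ$, we also have $\cJ^2\subset\cB^*+\cD^*$. Hence
\[
H_0=H_1+\sum_jd_j^*w_j,\qquad H_1\in\cB^*\cJ^p\cB,\qquad w_j\in\cJ^p\cB .
\]
Using $d_j^*w_j+w_j^*d_j\le2\hat b_jd_j^*d_j+w_j^*w_j/(2\hat b_j)$ in \eqref{defect}, we obtain
\[
G^*G\le1+H,\qquad H=H^*=H_1+H_1^*+\sum_j\frac{w_j^*w_j}{2\hat b_j}\in\cJ^p\cB .
\]
Let $\mu\ge1$ be an integer that bounds the sum of the absolute values of the coefficients of $H$. Then $\|H\|\le\mu$ for every $L$. Put
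\[
\Theta=(1-H/2\mu)^\mu\in1+\cJ^p\cB .
\]
Since $(1+x)(1-x/2\mu)^{2\mu}\le1$ for $|x|\le\mu$, we get $\|G\Theta\|\le1$.

\emph{Step 3: the correction as DIRK stages.} Write $\Theta-1$ as a linear combination of products
\begin{equation}\label{words}
X_1\cdots X_l\,(K_j^1-K^0).
\end{equation}
Here each $X$ is some $\Lambda_i$ or some $\Lambda_i-\Lambda_m$, and at least $p$ factors are of the second kind. For a general equation, first compute $K^0$ and the $K_i^1=\cK_i(B_i)$, where $B_i=y^0+(\hat c_i-1)K^0$. Then evaluate \eqref{words} from right to left, interpreting
\[
\Lambda_ig\quad\text{as}\quad\cK_i(B_i+g)-\cK_i(B_i).
\]
Suppose $g$ is a combination of increments with coefficient sum zero, as $K_j^1-K^0$ is. Then this operation needs one new stage with node $\hat c_i$, and its result again has coefficient sum zero. In this way we obtain a value $\tilde y^0$, which equals $\Theta y^0$ for linear problems.

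Our method is \eqref{sweep} started from $\tilde y^0$. It is a tableau with unit diagonal and amplification operator $G\Theta$, so it is energy stable with $\gamma=0$. For $y'=\zeta y$ all $\Lambda_j$ coincide, so $\Theta=1$ and $r=0$. Its stability function is thus that of $\hat A$, and it is L-stable.

\emph{Step 4: accuracy.} Consider a finite dimensional problem with $\cK_j(B)=\cK(\hat c_jh,B,h)$ for a smooth map $\cK$. Suppose the exact solution $y$, which may depend on $h$, has bounded derivatives and satisfies
\begin{equation}\label{exactK}
hy'(t)=\cK\big(t,y(t)-hy'(t),h\big).
\end{equation}
We show that the local error is $O(h^{p+1})$. By \eqref{exactK}, all increments are $O(h)$. For $B,B'=y^0+O(h)$ we have
\[
\cK_i(B)-\cK_i(B')=(\Lambda+O(h))(B-B'),\qquad\Lambda=\partial_B\cK(0,y^0,h).
\]
So each factor $\Lambda_i-\Lambda_m$ in \eqref{words} gains a power of $h$, and $\tilde y^0=y^0+O(h^{p+1})$. By (b),
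\[
y(\hat ch)-hy'(\hat ch)=\one y^0+h\mathsf Ny'(\hat ch)+O(h^{p+1}).
\]
The errors $\kappa^i=K^i-hy'(\hat ch)$ in the sweeps therefore satisfy
\[
\kappa^{i+1}=(\mathsf N\otimes\Lambda+O(h))\kappa^i+O(h^{p+1}).
\]
By (d), $\kappa^{i+m}=O(h|\kappa^i|)+O(h^{p+1})$. Hence $\kappa^{n-1}$ and $\kappa^n$ are $O(h^{p+1})$, and $y^1=y(h)+O(h^{p+1})$.

This applies to any smooth nonstiff equation, which gives classical order $p$. For fixed $z$ it also applies to the problem of Lemma~\ref{lem:test}, in the variable $y=S_{-t}f$. There
\[
\cK(t,B)=\theta S_{-t}\big(M(\Phi S_tB)-S_tB\big),
\]
the solution is polynomial in $(t,h)$, and \eqref{exactK} follows from \eqref{model}. Lemma~\ref{lem:test} then gives $O_p(z)$.
\end{proof}

\section{Error estimate uniform in the Knudsen number}\label{sec:conv}

Let $\|\cdot\|_\sigma$ be the norm of $H^\sigma(\mathbb T^d)$, and put $\tn g_\sigma=\sup_v\langle v\rangle^N\|g(\cdot,v)\|_\sigma$. Here $N$ is any number so large that $\langle v\rangle^{1-N}|\phi|$ is integrable. Then
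\begin{equation}\label{shift}
\|\Phi g\|_\sigma\le C\tn g_\sigma,\qquad \|\Phi S_tg-\Phi g\|_0\le C|t|\,\tn g_1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let a tableau be L-stable and energy stable. Let $p\ge2$ and $\mathcal Z\subset[0,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] $O_p(z)$ holds for every $z\in\mathcal Z$.
\item[(ii)] For every model with (H), every regular family and every integer $\sigma>d/2$, there are $C,h_0>0$ with the following property. If $h\le h_0$, $0\le\ep\le\ep_0$ and $\ep/h\in\mathcal Z$, then the scheme with $f^0=f(0)$ is well defined and
\[
\max_{nh\le t_*}\tn{f^n-f(nh)}_\sigma\le Ch^p .
\]
\end{itemize}
In particular, the methods of Theorems~\ref{thm:four} and \ref{thm:all} converge for the BGK model with orders $3$ and $p$ respectively, uniformly in $\ep\in[0,\ep_0]$.
\end{theorem}

The proof of (i)$\Rightarrow$(ii) compares the error with the solution of a symmetric linear scheme. This avoids the weight $1/M$, whose logarithmic derivative along characteristics is unbounded in $v$.

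\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
\emph{Step 1: error equations.} Let $t_n=nh$, $t_{nk}=t_n+c_kh$ and $e^n=f^n-f(t_n)$. Let $\bar U_k^n$ and $\ell^n$ be the stage moments and the local error of the step started from $f(t_n)$. Put
\[
\eta_k^n=U_k^n-\bar U_k^n,\qquad\mu_k^n=M(U_k^n)-M(\bar U_k^n),\qquad E_n=\max_k\|\eta_k^n\|_\sigma .
\]
The scheme gives $K=\bS\Omega(\bS^{-1}M(U)-\one f^n)$. Subtracting the two steps, we get
\begin{gather}
\sum_j\Omega_{kj}\Phi\big(S_{t_{nk}-t_{nj}}\mu_j^n-S_{c_kh}e^n\big)=0,\label{e1}\\
e^{n+1}=R_zS_he^n+\sum_j\beta_jS_{t_{n+1}-t_{nj}}\mu_j^n+\ell^n.\label{e2}
\end{gather}
Here $\beta^T=b^T\Omega=O(\theta)$, and $R_z=1-\beta^T\one$ is the stability function at $-1/z$. By L-stability and the maximum principle, $|R_z|<1$ on $[0,\infty)$. Also $R_z=1-1/z+O(z^{-2})$ as $z\to\infty$. Hence
\begin{equation}\label{damp}
|R_z|\le1-c\theta .
\end{equation}

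We argue by induction on $n$. Assume that steps $0,\dots,n$ are well defined and that $E_m\le h$ for $m\le n$. This is true for $n=0$, since $E_0=0$. The constants below do not depend on $n$. Since $H^\sigma$ is an algebra and $\bar U_j^m=U(t_{mj})+O(h)$,
\begin{equation}\label{lin}
\tn{\mu_j^m}_\sigma\le CE_m,\qquad\tn{\mu_j^m-\partial_UM(U(t_{mj}))\eta_j^m}_\sigma\le ChE_m .
\end{equation}

\emph{Step 2: a symmetric comparison scheme.} Evaluate $\omega$, $\Sigma$ and $\chi=\omega^T\phi^T\Sigma^T$ at $U(t,x)$. Regard $\chi(t)$ as a multiplication operator from $L^2_x$ to $L^2_{x,v}$. By (H),
\[
\partial_UM=\omega\chi\Sigma,\qquad\chi^*g=\Sigma\Phi(\omega g),\qquad\chi^*\chi=I .
\]
So $\Pi(t)=\chi(t)\chi(t)^*$ is an orthogonal projection. Fix a derivative $\partial^\alpha$ in $x$ with $|\alpha|\le\sigma$. Set $w_j^m=\Sigma(t_{mj})\partial^\alpha\eta_j^m$ and $g^0=0$, and define
\begin{align}
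g^{m+1}&=R_zS_hg^m+\sum_j\beta_jS_{t_{m+1}-t_{mj}}\chi(t_{mj})w_j^m,\label{g1}\\
r_k^m&=\chi(t_{mk})^*\sum_j\Omega_{kj}\big(S_{t_{mk}-t_{mj}}\chi(t_{mj})w_j^m-S_{c_kh}g^m\big).\label{g2}
\end{align}
Equation \eqref{g2} is a triangular system for $w^m$, with diagonal entries $\Omega_{kk}\ge c\theta$ and other entries $O(\theta)$. Setting its left side to zero defines a linear map $G_m:g^m\mapsto g^{m+1}$. In general, with $L^2$ norms,
\begin{equation}\label{pert}
\|w^m\|\le C(\|g^m\|+\|r^m\|/\theta),\qquad\|g^{m+1}-G_mg^m\|\le C\|r^m\| .
\end{equation}
For $z>0$, the map $G_m$ is the SL step for $\ep Dg=(\Pi(t)-I)g$. In the moving frame this is a Runge--Kutta step for
\[
L(t)=z^{-1}S_{-th}(\Pi(th)-I)S_{th}.
\]
So \eqref{power} gives $\|G_m\cdots G_l\|\le C_0$. The same bound holds for $z=0$, by continuity in $z$ with $\Pi$ held fixed.

\emph{Step 3: the residual.} Fix $k$ and put $t=t_{nk}$. For $m\le n$ and $t'=t_{mj}$, let
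\[
\Delta_j^m=\Phi\big[\omega(t)S_{t-t'}(\chi(t')w_j^m)-S_{t-t'}\partial^\alpha\mu_j^m\big].
\]
We claim that
\begin{equation}\label{Delta}
\|\Delta_j^m\|_0\le C(n-m+1)hE_m .
\end{equation}
Indeed, by \eqref{lin},
\[
\partial^\alpha\mu_j^m=\omega(t')\chi(t')w_j^m+q+q',\qquad q=[\partial^\alpha,\partial_UM(U(t'))]\eta_j^m,\qquad\tn{q'}_0\le ChE_m .
\]
The commutator has order at most $\sigma-1$, so $\tn q_1\le CE_m$. Also $\Phi q=0$, because $\Phi\,\partial_UM=I$. So \eqref{shift} bounds $\Phi S_{t-t'}q$ by $C|t-t'|E_m$. Finally $|\omega(t)-S_{t-t'}\omega(t')|\le C|t-t'|\langle v\rangle^{-N}$, and $\chi$ is bounded. This proves \eqref{Delta}.

For $m<n$, \eqref{locerr} and \eqref{shift} give
\[
\|\Phi S_{t-t_{m+1}}\partial^\alpha\ell^m\|_0\le Ch^{p+1}\big(1+(n-m)\theta\big).
\]
Now solve the recursions \eqref{e2} and \eqref{g1}, and subtract $\partial^\alpha$ of \eqref{e1} from $\Sigma(t)^{-1}r_k^n$. The result is
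\[
\Sigma(t)^{-1}r_k^n=\sum_j\Omega_{kj}\Delta_j^n-(\Omega\one)_k\sum_{m<n}R_z^{\,n-1-m}\Big(\sum_j\beta_j\Delta_j^m-\Phi S_{t-t_{m+1}}\partial^\alpha\ell^m\Big).
\]
By \eqref{damp}, $|R_z|^{i-1}(1+i\theta)\le Ce^{-c\theta i}$ for $i\ge1$, with a new $c>0$. Hence
\begin{equation}\label{res}
\|r^n\|\le C\theta h\sum_{m\le n}e^{-c\theta(n-m)}(E_m+h^p).
\end{equation}
The same estimate holds for every earlier step.

\emph{Step 4: conclusion.} Let $\mathcal E_n=h\sum_{m\le n}(E_m+h^p)$. By \eqref{res}, both $\|r^n\|/\theta$ and $\sum_{m\le n}\|r^m\|$ are at most $C\mathcal E_n$. Step 2 gives $\|g^n\|\le C\mathcal E_n$, and then $\|w^n\|\le C\mathcal E_n$. Summing over $\alpha$, we get $E_n\le C\mathcal E_n$, and likewise for earlier steps. For small $h$, the discrete Gronwall lemma gives $E_m\le C_1h^p$ for $m\le n$.

Next, \eqref{e2}, \eqref{damp}, \eqref{lin} and \eqref{locerr} give
\[
\tn{e^{m+1}}_\sigma\le(1-c\theta)\tn{e^m}_\sigma+C\theta h^p\qquad(m\le n).
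\]
Hence $\tn{e^{n+1}}_\sigma\le C_2h^p$. Solving \eqref{e1} stage by stage in the next step, we get $E_{n+1}\le C_3h^p$. As $p\ge2$, this is at most $h$ for $h\le h_0$, and the stage moments stay in $\mathcal O$. The induction is complete.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
Fix $z\in\mathcal Z$, and apply (ii) to \eqref{test} with admissible parameters and $\ep=zh$. We work in the invariant finite dimensional space. There the local error $\ell(t,h)$ is analytic, and the step map is locally Lipschitz, uniformly in $h$. Its $u$-component has the form $u+h\Psi(u,w,h)$ with $\Psi$ analytic. From $e^n=O(h^p)$ we therefore get
\[
\ell(t_n,h)=O(h^p),\qquad\Phi\ell(t_n,h)=\Phi e^{n+1}-\Phi e^n+O(h^{p+1}).
\]
So $\sum_{t_{n+1}\le t}\Phi\ell(t_n,h)=O(h^p)$ for each $t\le t_*$. If $h^m\ell_m(t)$ is the first nonzero term in the expansion of $\Phi\ell$, this sum equals $h^{m-1}(\int_0^t\ell_m+o(1))$. Thus $m\ge p+1$. The local bounds of Theorem~\ref{thm:local} therefore hold for all the test problems, and Section~\ref{sec:nec} gives $O_p(z)$.
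\end{proof}

\section{Conclusions}\label{sec:concl}

The order of an SL-DIRK scheme is characterized by the conditions $O_p(z)$. In the fluid limit these reduce to the order conditions of an explicit method. They can be met for every $p$ and all $z$, together with unconditional stability, and the resulting schemes are uniformly accurate for the nonlinear BGK model.

The results have the following limits. The nonlinear error estimate is semi-discrete and assumes a regular family on a periodic domain, while fully discrete stability is proved for linear models. Necessity refers to the whole class (H), and a single model may need fewer conditions. The tableaus of Theorem~\ref{thm:all} have very many stages, so only \eqref{four} is proposed for computation, and we report no numerical tests. Finding short energy stable methods of uniform order four and higher remains open.

\section*{Appendix: Proof of Lemma~\ref{lem:base}}

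\emph{The stability function.} The map $Z=(1+\zeta)/(1-\zeta)$ sends the left half-plane onto the unit disk. Let $r=P/Q$ be the $(p,p+1)$ Pad\'e approximant of $e^\zeta$. It has order $2p+1$, its poles lie in the open right half-plane, and $|Q(\mathrm iy)|^2-|P(\mathrm iy)|^2$ is a positive multiple of $y^{2p+2}$ \cite[Sections IV.3--IV.4]{HW}. As a function of $Z$, it is therefore analytic near the closed disk and vanishes at $Z=-1$. On the unit circle it satisfies $1-|r|\ge c|1-Z|^{2p+2}$. Write
\[
r=(1+Z)\big(\pi(Z)+(1-Z)^{2p+2}g(Z)\big),
\]
where $\pi$ is a polynomial of degree at most $2p+1$ and $g$ is analytic near the closed disk. Replace $g$ by a nonzero real polynomial within $c/2$ of it on the disk. The result $R$ is a polynomial in $Z$ of some degree $m\ge2p+3$, with $|R|\le1$ on the disk. As a function of $\zeta$ it is L-stable, satisfies $R=e^\zeta+O(\zeta^{2p+2})$, and has a single pole, of order $m$, at $\zeta=1$.

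\emph{A dissipative realization.} We use the positive real lemma \cite{An} in the following form. Let $\varphi$ be a real rational function of degree $m$ that vanishes at infinity and has positive real part for $\operatorname{Re}\lambda>0$. Then, on some $m$-dimensional Euclidean space,
\[
\varphi(\lambda)=\ip u{(\lambda+X_1)^{-1}u},\qquad X_1+X_1^*\ge0 .
\]
Apply this to $\varphi=2(1-R)/(1+R)$ with $\zeta=-1/\lambda$, and put $X=X_1+\frac12uu^*$. The Sherman--Morrison formula gives
\[
R(\zeta)=1+\zeta\ip u{(I-\zeta X)^{-1}u},\qquad W:=X+X^*-uu^*\ge0 .
\]
The pole of order $m$ forces $(X-I)^m=0$.

Put $u_k=k!X^ku$ and $g_{jk}=\ip{u_j}{u_k}$. We claim that $g_{jk}=1/(j+k+1)$ for $j\le p$ and $j+k\le2p$. For $j=0$ this expresses the order of $R$. Assume the claim for some $j<p$, and note that
\[
\ip{Wu_j}{u_k}=\frac{g_{j+1,k}}{j+1}+\frac{g_{j,k+1}}{k+1}-\frac{g_{0j}\,g_{0k}}{1}.
\]
For $k=j$ the right side vanishes, so $Wu_j=0$. The same identity then gives $g_{j+1,k}=1/(j+k+2)$ for $j+k+1\le2p$, which proves the claim. Thus $u_0,\dots,u_p$ have the Gram matrix of $1,t,\dots,t^p$ in $L^2(0,1)$.

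\emph{Nodes and stiff accuracy.} Let $\xi=(X^*)^{-1}u$. From $R(\infty)=0$ we get $\ip\xi{u_0}=1$. Also $\ip\xi{u_k}=kg_{0,k-1}=1$ for $1\le k\le p$. So, on the span of the $u_k$, the vector $\xi$ represents evaluation at $t=1$. Bessel's inequality for the Legendre polynomials gives
\[
\|\xi\|^2\ge\sum_{k=0}^p(2k+1)=(p+1)^2 .
\]
The $(p+1)$-point Gauss and right Radau rules on $[0,1]$ have positive weights and are exact to degree $2p$. Their weights at $t=1$ are $0$ and $(p+1)^{-2}$ respectively. So some convex combination of them has weight $\|\xi\|^{-2}$ at $t=1$. It has at most $2p+2$ nodes. By repeating another node and splitting its weight, we obtain a rule $(\hat b,\hat c)$ with exactly $m$ nodes, positive weights, $\hat c_m=1$ and $\hat b_m=\|\xi\|^{-2}$.

Give $\R^m$ the inner product $\sum_j\hat b_jx_jy_j$. The vectors $\hat c^0,\dots,\hat c^p,\mathbf e_m/\hat b_m$ have the same Gram matrix as $u_0,\dots,u_p,\xi$. Hence an isometry identifies the two spaces and the two lists. Let $\hat A$ be the matrix of $X$ under this identification. Then $Xu_{k-1}=u_k/k$ gives (b), $W\ge0$ gives (c), and $(X-I)^m=0$ gives (d). Finally,
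\[
(\hat Ax)_m=\ip\xi{Xx}=\ip ux=\hat b^Tx
\]
completes (a), and the stability function is $R$. \qed

\end{document}
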